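\documentclass[11pt]{amsart}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem,booktabs}
\usepackage[colorlinks=true]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\LL}{\mathbb{L}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\bP}{\overline{\mathcal{P}}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cT}{\mathcal{T}}
\DeclareMathOperator{\Def}{Def}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\Aut}{Aut}
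\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\LG}{LG}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Bl}{Bl}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\PGL}{PGL}
\DeclareMathOperator{\Spec}{Spec}

\begin{document}

\title[Infinitesimal Torelli problems for all Fano threefolds]{Infinitesimal Torelli problems for all Fano threefolds and Mukai varieties: ranks and local forms of period maps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Lin, Zhang and Zhang showed that the differential of the period map loses one unit of rank at special Gushel--Mukai and special Verra threefolds. We compute this rank for every member of each of the $105$ families of smooth Fano threefolds. It never drops by more than one. It drops exactly at those two kinds of threefolds, at double quadrics, and at blow-ups of del Pezzo threefolds of degree at most four along elliptic curves with split normal sequence; the last kind need not have any automorphism. We also find the local form of the period map. It is $(x,t)\mapsto(x,t^2)$ at a double quadric or a special Verra threefold, and $(x,y)\mapsto(x,y_1^2+y_2^2+y_3^2)$ at a special Gushel--Mukai threefold. The results extend to Fano $n$-folds of index at least $n-2$, and the bound on the drop fails for fourfolds of index one.
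\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection{Torelli problems and the rank of the period map}
The local period map of a curve of genus at least three is an immersion unless the curve is hyperelliptic. Oort and Steenbrink \cite{OS80} showed that in the hyperelliptic case the second derivative recovers what the first one misses: the period map embeds the quotient of the deformation space by the involution. For curves, then, one knows both where the rank drops and what the map looks like there. This paper answers the same two questions for Fano threefolds.

Let $X$ be a complex Fano manifold. Its Kuranishi space $\Def(X)$ is smooth, and the Hodge filtration defines a germ $\cP\colon\Def(X)\to D$ with values in a period domain. For a threefold, its differential at the origin is the cup product map
\[
d\cP\colon H^1(X,T_X)\longrightarrow\Hom\bigl(H^{2,1}(X),H^{1,2}(X)\bigr).
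\]
We write $\mu(X)$ for the generic rank of $\cP$, that is, the number of moduli of the Hodge structure, and we call
\[
\delta(X)=\mu(X)-\rk d\cP
\]
the \emph{defect} of $X$. It vanishes exactly when $\cP$ is a submersion onto a smooth germ.

Earlier work concerns mainly Picard rank one. Complete intersections are covered by Flenner \cite{Fle86}; for double solids and weighted hypersurfaces see \cite{Kon85,Sai86,JL18}. Licht \cite{Lic22} studied the threefolds that are double covers of a quadric. Debarre, Iliev and Manivel \cite{DIM12} found a kernel of dimension two for ordinary Gushel--Mukai threefolds, and the higher genera are treated in \cite{JLLZ23,LZZ}.

Our starting point is the theorem of Lin, Zhang and Zhang \cite[Theorem~1.1]{LZZ} on special Gushel--Mukai threefolds, the double covers of the quintic del Pezzo threefold branched along a K3 surface. They prove that $\Ker(d\cP)$ is the three-dimensional anti-invariant part of $H^1(X,T_X)$. They also show that $d\cP$ is injective for ordinary Verra threefolds and has a one-dimensional kernel for special ones \cite[Theorem~1.6]{LZZ}. So both kinds of special threefolds have defect one.

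\subsection{Main results}
We number the families of Fano threefolds as in \cite{MM81,CPS19}. Exactly $46$ of them have $h^{1,2}>0$; for the others $\cP$ is constant. A \emph{double quadric} is a double cover of a smooth quadric branched along a smooth quartic section.

\begin{theorem}[Section~\ref{ss:end}]\label{thm:main1}
Every smooth Fano threefold $X$ has $\delta(X)\le1$. Equality holds if and only if $X$ is one of the following:
\begin{enumerate}[label=\textup{(\alph*)}]
\item a double quadric;
\item a special Verra threefold;
\item a special Gushel--Mukai threefold;
\item the blow-up of a del Pezzo threefold $Y$ of degree $d\le4$ along a smooth intersection $E$ of two members of $|-\frac12K_Y|$ for which the sequence $0\to T_E\to T_Y|_E\to N_{E/Y}\to0$ splits.
\end{enumerate}
If $h^{1,2}(X)>0$, then $\dim\Ker(d\cP)=k+\delta(X)$, with $k$ as in Table~\ref{tab}.
\end{theorem}

\begin{table}[ht]
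\centering
\begin{tabular}{lrr@{\qquad}lrr@{\qquad}lrr@{\qquad}lrr}
\toprule
family&$\mu$&$k$&family&$\mu$&$k$&family&$\mu$&$k$&family&$\mu$&$k$\\
\midrule
1-1&68&0&1-14&3&0&2-12&6&3&3-2&5&6\\
1-2$^*$&45&0&2-1$^*$&35&1&2-13&3&5&3-3&6&3\\
1-3&34&0&2-2&33&0&2-14&1&6&3-4&3&5\\
1-4&27&0&2-3$^*$&20&3&2-15&9&0&3-6&1&4\\
1-5$^*$&20&2&2-4&21&0&2-16&3&4&3-7&1&3\\
1-6&18&0&2-5$^*$&11&5&2-17&1&4&3-9&6&0\\
1-7&10&5&2-6$^*$&19&0&2-18&3&3&3-11&1&1\\
1-8&6&6&2-7&12&2&2-19&3&2&3-14&1&0\\
1-9&3&7&2-8&18&0&2-23&1&1&4-1&1&2\\
1-11&34&0&2-9&12&1&2-25&1&0&4-2&1&1\\
1-12&19&0&2-10$^*$&4&7&2-28&1&0&&&\\
1-13&10&0&2-11&10&2&3-1&17&0&&&\\
\bottomrule
\end{tabular}
\medskip
\caption{The families with $h^{1,2}>0$. Here $\mu+k=h^1(X,T_X)$, and a star marks the families that have members of defect one.}
\label{tab}
\end{table}

Case (d) occurs for each $d\le4$. It has no counterpart for curves, since such a threefold can have trivial automorphism group (Remark~\ref{rem:noaut}). The theorem settles the infinitesimal Torelli problem for smooth Fano threefolds.

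\begin{corollary}
For a smooth Fano threefold $X$ with $H^1(X,T_X)\ne0$, the map $d\cP$ is injective if and only if $X$ is a quartic hypersurface, an ordinary Verra threefold, or a member of one of the families
\begin{center}
\textup{1-1, 1-3, 1-4, 1-6, 1-11, 1-12, 1-13, 1-14, 2-2, 2-4, 2-8, 2-15, 2-25, 2-28, 3-1, 3-9, 3-14.}
\end{center}
\end{corollary}

The kernel alone does not tell whether the image of $\cP$ is smooth, or to what order $\cP$ is constant in the missing directions. The next result is the analogue of the theorem of Oort and Steenbrink.

\begin{theorem}[Theorems~\ref{thm:GM}, \ref{thm:quadric}, \ref{thm:Verra} and~\ref{thm:split}]\label{thm:main2}
For every smooth Fano threefold $X$, the image of $\cP$ lies in a smooth germ $\cB\subset D$ of dimension $\mu(X)$. In suitable coordinates, $\cP\colon\Def(X)\to\cB$ is a linear projection if $\delta(X)=0$, and otherwise it is
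\begin{align*}
(x,t)&\longmapsto(x,t^2)&&\text{in cases \textup{(a)} and \textup{(b)}},\\
(x,y_1,y_2,y_3)&\longmapsto(x,y_1^2+y_2^2+y_3^2)&&\text{in case \textup{(c)}},\\
(x,y_1,\dots,y_{2d})&\longmapsto(x,\tau(x,y))&&\text{in case \textup{(d)}},
\end{align*}
where $\tau$ is the period of the elliptic curve. The map $\Def(X)\to\cB$ is flat, except precisely in case \textup{(d)} with $d=1$ and $Y\simeq\{w^2=z^3+g_6(x_0,x_1,x_2)\}$.
\end{theorem}

Thus the fibre of $\cP$ at a special Verra threefold is $\Spec\CC[t]/(t^2)$, the scheme found in \cite[Theorem~1.6]{LZZ} for the deformations of a spinor bundle. At a special Gushel--Mukai threefold the fibre is a surface with a node, and the polarity of \cite[Theorem~1.5]{LZZ} is the Hessian of the period map (Remark~\ref{rem:polarity}).

Gushel--Mukai varieties exist up to dimension six, and they belong to the larger class of Fano $n$-folds of index at least $n-2$. The results hold throughout this class.

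\begin{theorem}[Section~\ref{sec:higher}]\label{thm:main3}
Let $X$ be a Fano manifold of dimension $n\ge4$ and index at least $n-2$. Then $\delta(X)=0$, unless $n$ is odd and $X$ is a double quadric. In that case $\cP$ is the map $(x,t)\mapsto(x,t^2)$ onto a smooth germ. On the other hand, there is a Fano fourfold of index one with $\delta\ge4$.
\end{theorem}

\subsection{Outline of the proof}
By the work of Debarre and Kuznetsov, the periods of a Gushel--Mukai variety depend only on a Lagrangian subspace. Near a special threefold this subspace has coordinate $f^{-1}+y^2$ in an affine chart, where $f$ is the equation of the branch surface and $y$ is the anti-invariant parameter. We read off the local form from this expression and the tangent space to a $\PGL_6$-orbit.

For double quadrics and special Verra threefolds, the period map is an even function of the anti-invariant parameter $t$, and we must show that it is an immersion as a function of $t^2$. We work with the extension classes of a normal sequence, a cohomological form of the Jacobian ring calculus of \cite{Fle86,Lic22}. For double quadrics this gives the second derivative explicitly. For Verra threefolds it shows that the locus where the claim fails is a divisor. It then suffices to treat a general special threefold, which we do with Prym varieties.

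The other $32$ families with Picard rank at least two and $h^{1,2}>0$ are double covers, quadric fibrations or blow-ups. For the double covers we extend the residue argument of \cite{LZZ} to branch surfaces that need not be K3. The rest reduces to deformations of curves. In Theorem~\ref{thm:main3}, several cases follow directly from known results, which we cite where they are used.

\subsection{Organization}
Section~\ref{sec:double} contains the general facts on double covers. Sections~\ref{sec:GM} and~\ref{sec:fold} establish the local forms in cases (a)--(c). Section~\ref{sec:rest} completes the classification for threefolds, and Section~\ref{sec:higher} deals with higher dimensions.

\section{Double covers and their deformations}\label{sec:double}

\subsection{Conventions}
Let $\dim X=n$. We multiply classes in the groups $H^q(X,\wedge^qT_X\otimes M)$, for line bundles $M$, by the wedge product. This product is commutative. We identify $H^{n-q,q}(X)$ with $H^q(X,\wedge^qT_X\otimes\omega_X)$. Up to signs depending only on $n$ and $q$, the action of $d\cP(\tau)$ on $H^n(X)$ is given by the bilinear forms
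\begin{equation}\label{eq:cup}
H^{n-q,q}(X)\times H^{q+1,n-1-q}(X)\longrightarrow H^n(X,\omega_X)=\CC,\qquad(\alpha,\beta)\longmapsto\tau\alpha\beta.
\end{equation}

We use two elementary principles repeatedly. First, every family through $X$ is induced from $\Def(X)$. So $\delta(X)=0$ as soon as the period map of one such family has rank $\mu(X)$ at $X$. Second, two variations of rational Hodge structure on a polydisc are isomorphic if their fibres are isomorphic at every point of a nonempty open set. This follows from Baire's theorem, since there are only countably many isomorphisms of the local systems.

\subsection{The invariant part of the period map}
Let $\pi\colon X\to Y$ be a double cover of smooth projective varieties, branched along a smooth divisor $S\in|L^2|$, and put $\cT=T_Y(-\log S)$. By \cite[Lemma~1.1]{Kon85} there are decompositions into invariant and anti-invariant parts, compatible with contraction:
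\begin{equation}\label{eq:Konno}
\pi_*T_X=\cT\oplus(T_Y\otimes L^{-1}),\qquad\pi_*\Omega^p_X=\Omega^p_Y\oplus\bigl(\Omega^p_Y(\log S)\otimes L^{-1}\bigr).
\end{equation}
The following is the argument of \cite[Section~3]{LZZ}, without any assumption on $\omega_S$.

\begin{proposition}\label{prop:inv}
Let $\dim X=3$ and $M=\omega_Y\otimes L^3$, and assume that $\Sym^2H^0(S,M)\to H^0(S,M^2)$ is surjective. If $\tau\in H^1(Y,\cT)$ lies in $\Ker(d\cP)$, then its restriction $\tau_S\in H^1(S,T_S)$ lies in the image of
\[
H^1(S,\Omega^1_Y|_S\otimes\omega_S^{-1})\longrightarrow H^1(S,\Omega^1_S\otimes\omega_S^{-1})=H^1(S,T_S).
\]
\end{proposition}

\begin{proof}
Let $N=L^2|_S$, and let $\epsilon\in H^1(S,T_S\otimes N^{-1})$ be the class of the normal sequence of $S$. We have $\Omega_Y^{3-q}(\log S)\otimes L^{-1}=\wedge^q\cT\otimes\omega_Y\otimes L$. The sequence $0\to\cT\to T_Y\to N\to0$ maps to the normal sequence of $S$. Its connecting map therefore sends $a\in H^0(S,M)$ to a class in $H^1(Y,\cT\otimes\omega_Y\otimes L)\subset H^{2,1}(X)$ that restricts to $a\epsilon$. As $\tau$ kills this class, $a\epsilon\tau_S=0$.

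So $\epsilon\tau_S\in H^2(S,\omega_S^{-1}\otimes N^{-1})=H^0(S,M^2)^\vee$ vanishes on all products $ab$, and hence is zero. Finally, multiplication by $\epsilon$ is, up to sign, the connecting map of
\[
0\longrightarrow\wedge^2T_S\otimes N^{-1}\longrightarrow\wedge^2T_Y|_S\otimes N^{-1}\longrightarrow T_S\longrightarrow0,
\]
which is the conormal sequence twisted by $\omega_S^{-1}$.
\end{proof}

\subsection{Deforming a double cover to a hypersurface}\label{ss:e}
Let $Z$ be smooth and projective of dimension $n+1$, with a line bundle $L$. Take $r\in H^0(Z,L)$ and $f\in H^0(Z,L^2)$ such that $Y=\{r=0\}$ and $S=\{r=f=0\}$ are smooth of codimensions one and two. In the total space $\LL$ of $L$, with tautological section $w$, put
\[
X_{f,t}=\{f-w^2=0,\ r-tw=0\},\qquad|t|\ll1.
\]
Then $X=X_{f,0}$ is the double cover $\pi\colon X\to Y$ branched along $S$. For $t\ne0$, $X_{f,t}$ is the hypersurface $r^2=t^2f$ in $Z$. The normal bundle of $X_{f,t}$ in $\LL$ is $L^2\oplus L$, so the class of the normal sequence has components
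\[
e_2\in H^1(T_{X_{f,t}}\otimes L^{-2}),\qquad e_1\in H^1(T_{X_{f,t}}\otimes L^{-1}).
\]
They depend holomorphically on $(f,t)$. Up to a common sign, the Kodaira--Spencer class of a variation $g$ of $f$ is $ge_2$, and that of $\partial_t$ is $-we_1$. Every section $v$ of a twist of $T_\LL$ by a line bundle gives a relation
\begin{equation}\label{eq:rel}
v(f-w^2)\,e_2+v(r-tw)\,e_1=0.
\end{equation}
For $v=\partial_w$ this reads
\begin{equation}\label{eq:relw}
2we_2+te_1=0.
\end{equation}
At $t=0$, let $\epsilon_Y\in H^1(Y,T_Y\otimes L^{-1})$ be the class of the normal sequence of $Y\subset Z$. The projection $\LL\to Z$ maps one normal sequence to the other, so
\begin{equation}\label{eq:dpi}
d\pi(e_1)=\pi^*\epsilon_Y.
\end{equation}
Hence $we_1$ is the anti-invariant class corresponding to $\epsilon_Y$ in \eqref{eq:Konno}.

\begin{lemma}\label{lem:even}
If $H^n(Y,\CC)=0$, the period map of $H^n(X_{f,t})$ has the form $\cP(f,t)=\bP(f,t^2)$ with $\bP(f,s)$ holomorphic.
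\end{lemma}

\begin{proof}
The involution $(w,t)\mapsto(-w,-t)$ of the family acts on the constant local system $H^n$ as it does on the central fibre, that is, by $-1$. This fixes every Hodge filtration, so $\cP(f,t)=\cP(f,-t)$.
\end{proof}

\section{Gushel--Mukai varieties}\label{sec:GM}

\subsection{Set-up and Lagrangian subspaces}
Let $\dim V=5$ and fix $\wedge^5V\simeq\CC$, so that $\wedge^3V=\wedge^2V^\vee$. Take a decomposition $\wedge^2V=W\oplus U$ with $\dim U\le3$ such that $Y=\Gr(2,V)\cap\PP(W)$ is smooth of the expected dimension. Equivalently, $B=W^\perp\simeq U^\vee$ satisfies $\PP(B)\cap\Gr(2,V^\vee)=\varnothing$. In each dimension these subspaces $W$ form one open $\GL(V)$-orbit, and $Y$ is rigid. For $f\in\Sym^2W^\vee$ and $y\in U$ put
\begin{align*}
X_f&=Y\cap\{f=0\},\\
X_{f,y}&=\{[p:w]\in\PP(W\oplus\CC):(p+wy)\wedge(p+wy)=0,\ f(p)+w^2=0\}.
\end{align*}
The ordinary Gushel--Mukai varieties are the smooth $X_f$, of dimension $5-\dim U$. The special ones are the smooth $X_{f,0}$, of dimension $6-\dim U$. For $y\ne0$, $X_{f,y}$ is the ordinary variety defined by $W\oplus\CC y$ and the form $f+w^2$. We consider dimensions $n\ge3$ and use the following results.

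\begin{enumerate}[label=(G\arabic*)]
\item A Gushel--Mukai variety determines a Lagrangian subspace $A\subset\wedge^3V_6$, where $V_6=V\oplus\CC v_0$, with finite stabilizer in $\PGL(V_6)$. Each such $A$ also comes from an ordinary threefold and from an ordinary fourfold. After adding a Pl\"ucker quadric we may take $f$ nondegenerate. The Lagrangian of both $X_f$ and $X_{f,0}$ is then the graph of $-f^{-1}\colon\wedge^3V\to\wedge^2V$ in $\wedge^3V_6=\wedge^3V\oplus(v_0\wedge\wedge^2V)$. See \cite[Section~3 and Appendix~B]{DK18} and \cite{Deb20}.
\item For $n=3,5$, the Hodge structure $H^n$ depends, up to a Tate twist, only on $A$ \cite[Theorem~1.1]{DK20}. For $n=4,6$ and $A$ general, the same holds for the vanishing cohomology \cite[Theorem~5.1]{DK19}. The remaining cohomology is spanned by Hodge classes.
\item The map $d\cP$ has rank $20$ for every ordinary threefold \cite[Theorem~5.1]{DIM12} and every ordinary fourfold \cite[Theorem~4.4]{DIM15}.
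\end{enumerate}

The graphs of the maps $-\sigma$, for $\sigma\in\Sym^2(\wedge^2V)$, form a chart of the $55$-dimensional Lagrangian Grassmannian $\LG$. By (G1), the Lagrangians of our two families have coordinates
\begin{equation}\label{eq:sigma}
\sigma(f)=f^{-1},\qquad\sigma(f,y)=f^{-1}+y^2.
\end{equation}

\subsection{The tangent space to the orbit}
Let $\mathfrak o\subset\Sym^2(\wedge^2V)$ be the tangent space at $\sigma=f^{-1}$ to the orbit of $\PGL(V_6)$. It has dimension $35$.

\begin{lemma}\label{lem:orbit}
If $\dim U\le2$, then $\Sym^2W+\mathfrak o=\Sym^2(\wedge^2V)$. If $\dim U=3$, then $\Sym^2W+\mathfrak o$ is the kernel of a linear form
\[
\ell\colon\Sym^2(\wedge^2V)\longrightarrow\Sym^2U\xrightarrow{\ \kappa\ }\CC,
\]
where the first map is the projection and $\kappa$ is a nondegenerate quadratic form on $U$.
\end{lemma}

\begin{proof}
We examine the blocks of $\mathfrak{gl}(V_6)$. Rescaling $v_0$ rescales $\sigma$. An element $v_0\mapsto v\in V$ changes $\sigma$ by $\pm\sigma\circ(v\wedge-)\circ\sigma$. Both variations lie in $\Sym^2W$.

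An element $\gamma\in\mathfrak{sl}(V)$ changes $\sigma$ by $\gamma\sigma+\sigma\gamma^T\in\Sym^2W\oplus(U\otimes W)$. The map $\mathfrak{sl}(V)\to\Hom(W,U)$ is surjective because the orbit of $W$ is open. As $f$ is nondegenerate, these variations fill $U\otimes W$ modulo $\Sym^2W$.

An element $\lambda\in\Hom(V,\CC v_0)$ translates $\sigma$ by the quadratic form $\xi\mapsto\pm\xi\wedge(\lambda\lrcorner\,\xi)$ on $\wedge^3V$. These are the Pl\"ucker quadrics of $\Gr(2,V^\vee)$. So $\Sym^2W+\mathfrak o$ is the preimage of the span $\Pi\subset\Sym^2U=\Sym^2B^\vee$ of their restrictions to $B$.

If $\dim B=3$, then $\Sym(B^\vee)/(\Pi)$ is an Artinian reduction of the coordinate ring of $\Gr(2,V^\vee)$. It is Gorenstein with Hilbert function $(1,3,1)$. This says that $\Pi=\Ker\kappa$ with $\kappa\in\Sym^2B$ nondegenerate.

If $\dim B\le2$, enlarge $B$ to a general three-dimensional space $B'$. Then $\PP(B')$ still misses the Grassmannian. The corresponding $\kappa'\in\Sym^2B'$ is nondegenerate, so it does not lie in $\Sym^2B$. Hence $\Ker\kappa'$ surjects onto $\Sym^2B^\vee$.
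\end{proof}

\subsection{The local form of the period map}

\begin{proposition}\label{prop:J}
Let $X$ be a Gushel--Mukai variety with Lagrangian $A$. There is a holomorphic germ $J\colon(\LG,A)\to D$ of constant rank $20$, constant along the local orbits of $\PGL(V_6)$, such that the period map of the family $X_f$ or $X_{f,y}$ through $X$ is $J\circ\sigma$.
\end{proposition}

\begin{proof}
Choose an ordinary variety $X'\subset Y'$ with Lagrangian $A$, of dimension three or four according to the parity of $\dim X$. Its family $X'_{f'}$ has surjective Kodaira--Spencer map. Indeed $H^1(T_{Y'})=0$, and $H^2(T_{Y'}(-2))=0$ by Kodaira--Akizuki--Nakano vanishing.

By Lemma~\ref{lem:orbit} there is a smooth $20$-dimensional germ $\Sigma$ of forms $f'$ such that $(g,f')\mapsto g\cdot A(X'_{f'})$ is an isomorphism of germs $\PGL(V_6)\times\Sigma\to\LG$. Define $J(g\cdot A(X'_{f'}))$ to be the period point of $X'_{f'}$. By (G2) and Baire's theorem, the period maps of the families through $X$ and through $X'$ both equal $J\circ\sigma$ for suitable markings. In even dimension we use here that a general member of either family has a general Lagrangian, by Lemma~\ref{lem:orbit}. Applied to $X'$, this and (G3) show that $J$ has rank at least $20$ at $A$. By construction its rank is at most $20$ everywhere.
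\end{proof}

\begin{theorem}\label{thm:GM}
A Gushel--Mukai variety $X$ of dimension at least three has $\mu(X)=20$, and $\delta(X)=0$ unless $X$ is a special threefold. For a special threefold, $\cP$ is the map $(x,y)\mapsto(x,y_1^2+y_2^2+y_3^2)$, with $x\in\CC^{19}$, onto a smooth germ.
\end{theorem}

\begin{proof}
We have $\mu(X)\le20$ by (G2). The map $J$ is a submersion onto a smooth germ $\cB$ with tangent space $\Sym^2(\wedge^2V)/\mathfrak o$. As $f$ varies, $f^{-1}$ fills an open subset of $\Sym^2W$. If $\dim U\le2$, Lemma~\ref{lem:orbit} shows that these variations already give rank $20$.

Let $X$ be a special threefold. Variations of $f$ span the invariant part of $H^1(X,T_X)$, which has dimension $19$. The Kodaira--Spencer map in the directions $y$ is, as in \eqref{eq:dpi}, the connecting map $B^\vee\to H^1(Y,T_Y(-1))$ of the normal sequence of $Y$ in $\Gr(2,V)$. It is an isomorphism \cite[Lemma~3.1 and Theorem~4.10]{LZZ}. Thus, for a suitable slice $f_a$ with $a\in\CC^{19}$, the family $X_{f_a,y}$ is the Kuranishi family.

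By Lemma~\ref{lem:orbit}, $\cP$ embeds $\{y=0\}$ as a hypersurface of $\cB$ with tangent space $\Ker\ell/\mathfrak o$. Choose coordinates $(x,s)$ on $\cB$ in which this hypersurface is $s=0$ and $ds=\ell$ at the origin. Then $(x\circ\cP,y)$ are coordinates on $\Def(X)$. By \eqref{eq:sigma}, the function $s\circ\cP$ vanishes to order two along $y=0$, and
\[
s\circ\cP(f_0,y)=\kappa(y)+O(|y|^4).
\]
Its Hessian normal to $\{y=0\}$ is therefore nondegenerate. The Morse lemma with parameters $x$ turns it into $y_1^2+y_2^2+y_3^2$.
\end{proof}

\begin{remark}\label{rem:polarity}
The form $\kappa$ on $\Ker(d\cP)=B^\vee$ depends only on $Y$. It is invariant under $\Aut(Y)=\PGL_2$, which acts irreducibly on $B$. So it defines the same polarity $B^\vee\simeq B$ as the conic of special lines in \cite[Theorem~1.5]{LZZ}. The node $\kappa=0$ of the fibre matches the nodes of the double EPW surfaces of Debarre and Kuznetsov \cite{DK20}.
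\end{remark}

\section{Double quadrics and Verra threefolds}\label{sec:fold}

\subsection{Double quadrics}
In Section~\ref{ss:e} take $Z=\PP^{n+1}$ with $n\ge3$, $L=\cO(2)$ and $r=\frac12\sum x_i^2$. Then $\omega_X=\cO_X(2-n)$. Let $R=\CC[x_0,\dots,x_{n+1}]$ and $f_i=\partial f/\partial x_i$. On $X=X_{f,0}$, the relations \eqref{eq:rel} and \eqref{eq:relw} give
\begin{equation}\label{eq:relQ}
x_ie_1=-f_ie_2,\qquad fe_2=w^2e_2=0.
\end{equation}
The quadric $Y$ is rigid, so the invariant part of $H^1(X,T_X)$ consists of the classes $ge_2$ with $g\in R_4$. The anti-invariant part is $H^1(Y,T_Y(-2))\simeq H^1(Y,\Omega^1_Y)=\CC$. The next lemma shows in particular that $we_1$ spans it.

\begin{lemma}\label{lem:top}
The class $fe_1^n=w^2e_1^n\in H^n(X,\omega_X)$ is nonzero. There are forms $h_j\in R_{2j+2}$ such that
\begin{equation}\label{eq:h}
h_je_2^j=0,\qquad h_{j+1}e_1^{n-j}e_2^j\ne0\qquad(0\le j\le n).
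\end{equation}
\end{lemma}

\begin{proof}
Since $H^0(Y,T_Z(-2)|_Y)=0$, we have $\epsilon_Y\ne0$. Under $T_Y(-2)\simeq\Omega^1_Y$ it is a multiple of the hyperplane class, so $\epsilon_Y^n\ne0$. The determinant of $d\pi$ is a nonzero multiple of $w$. By \eqref{eq:dpi}, $we_1^n$ is then a nonzero multiple of $\pi^*\epsilon_Y^n$. The map $w\pi^*$ is the inclusion of a direct summand in cohomology, so $w^2e_1^n\ne0$.

Put $h_0=r$. Given $h_j$, write $h_j=\sum x_ic_i$ and put $h_{j+1}=-\sum f_ic_i$. Taking $c_i=x_i/2$ in the first step gives $h_1=-2f$. By \eqref{eq:relQ}, $h_je_1=h_{j+1}e_2$. Hence $h_je_2^j=re_1^j=0$ and $h_{j+1}e_1^{n-j}e_2^j=-2fe_1^n$.
\end{proof}

We also need a first-order statement, which for $n=3$ is due to Licht \cite{Lic22}.

\begin{lemma}\label{lem:Qinv}
The map $d\cP$ is injective on the invariant part of $H^1(X,T_X)$.
\end{lemma}

\begin{proof}
Let $I$ be generated by the minors $x_if_j-x_jf_i$, and put $\bar R=R/(I,r)$. By Euler's formula, a nonzero common zero of $I$ and $r$ would be a singular point of $S$. So $\bar R$ is Artinian. Thus $I$ has the expected codimension $n+1$, the Eagon--Northcott complex resolves $R/I$, and $r$ is a nonzerodivisor on $R/I$.

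By \cite[Section~A2.6]{Eis95}, the canonical module of $R/I$ is a shift of the $n$-th symmetric power of the module with generators $E_1,E_2$ and relations $x_iE_1+f_iE_2$. Its reduction modulo $r$ is a shift of the graded dual $\bar R^\vee$. The last term of the Eagon--Northcott complex is $\bigoplus_{j=0}^nR(2j-3n-4)$. Hence the generator $E_1^jE_2^{n-j}$ of $\bar R^\vee$ is a linear form on $\bar R_{2n+4-2j}$.

The relations show that the $x_i$ annihilate $\bar R^\vee/\bar RE_2^n$. The part of this quotient dual to $\bar R_4$ is therefore spanned by $E_1^n$. So
\[
K=\{g\in\bar R_4:E_2^n(g\bar R_{2n})=0\}
\]
has dimension at most one. The linear form $c\mapsto ce_2^n$ on $R_{2n+4}$ factors through $\bar R$ by \eqref{eq:relQ}, and it is nonzero by \eqref{eq:h}. It is thus a nonzero multiple of $E_2^n$. In particular $f\in K$.

We claim that $f\ne0$ in $\bar R$. Suppose $f\equiv hr$ modulo $I$. Since
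\[
4x_if-2rf_i=\sum_jx_j(x_if_j-x_jf_i)\in I,
\]
we get $f_i-2hx_i\in I_3=0$ for all $i$. Then $I=0$, which is false. Hence $K=\CC f$.

Now let $ge_2\in\Ker(d\cP)$ and $q=\lfloor(n-1)/2\rfloor$. Apply \eqref{eq:cup} to $ae_2^q$ and $be_2^{n-1-q}$, where $a\in R_{4q+2-n}$ and $b\in R_{3n-2-4q}$. The products $ab$ span $R_{2n}$, so $g\in K$. Hence $ge_2=0$ by \eqref{eq:relQ}.
\end{proof}

\begin{theorem}\label{thm:quadric}
Let $X$ be a double quadric of dimension $n\ge3$. If $n$ is odd, $\cP$ is the map $(x,t)\mapsto(x,t^2)$ onto a smooth germ. If $n$ is even, $\delta(X)=0$.
\end{theorem}

\begin{proof}
Let $n=2q+1$. Choose a slice $f_a$ whose tangent space maps isomorphically to the invariant deformations. Then $X_{f_a,t}$ is the Kuranishi family. By Lemmas~\ref{lem:even} and~\ref{lem:Qinv}, it suffices to show that $\partial_s\bP$ is not in the image of $d\cP$ at the origin.

For $b,c\in R_n$ consider the holomorphic sections $be_2^q$ and $ce_2^q$ of the Hodge bundle $H^{q+1,q}$. By \eqref{eq:relw}, the form \eqref{eq:cup} attached to $\partial_t\cP=2t\,\partial_s\bP$ takes on them the value
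\[
-bc\,we_1e_2^{n-1}=\tfrac t2\,bc\,e_1^2e_2^{n-2}.
\]
Dividing by $2t$ and letting $t\to0$, we obtain at the origin
\[
\partial_s\bP\,(be_2^q,ce_2^q)=\pm\tfrac14\,bc\,e_1^2e_2^{n-2}.
\]
Write $h_{n-1}=\sum b_\nu c_\nu$ with $b_\nu,c_\nu\in R_n$, and consider the tensor $\sum b_\nu e_2^q\otimes c_\nu e_2^q$. Every $d\cP(\tau)$ vanishes on it, because $h_{n-1}e_2^{n-1}=0$. But $\partial_s\bP$ does not, because $h_{n-1}e_1^2e_2^{n-2}\ne0$. So $\bP$ is an immersion.

Let $n=2q$. The kernel of $d\cP$ is stable under the involution, and its invariant part is zero. The form attached to $we_1$ takes the value $w^2e_1^n\ne0$ on $e_1^{q-1}\in H^{q+1,q-1}$ and $we_1^q\in H^{q,q}$. So $d\cP$ is injective.
\end{proof}

\subsection{Special Verra threefolds}
Now take $Z=\PP^2_x\times\PP^2_u$, $L=\cO(1,1)$ and $r=\sum x_iu_i$. Then $X_{f,0}$ is a special Verra threefold, $X_{f,t}$ is an ordinary one for $t\ne0$, and the canonical bundle is $L^{-1}$. Let $\mathfrak{sl}_3=H^0(Y,T_Y)$ act on $\LL$ fixing $r$ and $w$. By \cite[Lemma~5.8]{LZZ}, the class $we_1$ spans the anti-invariant deformations, and the invariant ones form the $18$-dimensional space
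\begin{equation}\label{eq:18}
H^0(Z,L^2)\big/\bigl(\CC f+\mathfrak{sl}_3f+rH^0(Z,L)\bigr).
\end{equation}
Lift a basis to $g_1,\dots,g_{18}$ and put $f_a=f+\sum a_ig_i$. Then $X_{f_a,t}$ is the Kuranishi family, and $\cP(a,t)=\bP(a,t^2)$.

\begin{lemma}\label{lem:pure}
Near the origin, the points $(a,t)$ such that $\bP$ is not an immersion at $(a,t^2)$ form the zero set of one holomorphic function.
\end{lemma}

\begin{proof}
\emph{Step 1: the classes $e_1$ and $ze_2$, for $z\in H^0(Z,L)$, span $H^{2,1}$.} It suffices to check this at the origin. There $H^0(X,L)=H^0(Y,L)\oplus\CC w$ and $we_2=0$. By the normal sequence we need only $H^1(X,T_\LL\otimes L^{-1})=0$. This bundle is an extension of $\pi^*(T_Z\otimes L^{-1})$ by $\cO_X$, so it is enough that $H^1(Y,T_Z\otimes L^{-j})=0$ for $j=1,2$. This holds because $T_Z\otimes L^{-1}$ and $T_Z\otimes L^{-2}$ are acyclic on $Z$, and $T_Z\otimes L^{-3}=\Omega^3_Z$ has cohomology only in degree three.

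\emph{Step 2: the module of products has $19$ generators.} The spaces $H^2(\wedge^2T\otimes L^{-2})=H^1(T)^\vee$ of the fibres form a vector bundle. Let $\Lambda$ be the $\CC\{a,t\}$-module of its sections generated by the pairwise products of the classes in Step~1. Relation \eqref{eq:rel} for $x_i\partial_{x_j}$ gives $x_iu_je_1=-x_i(\partial f_a/\partial x_j)e_2$. So $\Lambda$ is generated by $e_1^2$ and the classes $ge_2^2$ with $g\in H^0(Z,L^2)$. For $v\in\mathfrak{sl}_3$ and $z\in H^0(Z,L)$, relations \eqref{eq:rel} and \eqref{eq:relw} give
\[
f_ae_2^2=\tfrac{t^2}4e_1^2,\qquad v(f_a)e_2^2=0,\qquad rze_2^2=twze_2^2=-\tfrac{t^2}2ze_1e_2.
\]
These lie in $t^2\Lambda$. By \eqref{eq:18} and Nakayama's lemma, $\Lambda$ is generated by $e_1^2$ and $g_1e_2^2,\dots,g_{18}e_2^2$.

\emph{Step 3: the determinant.} For $t\ne0$, pair the Kodaira--Spencer classes of $\partial_{a_1},\dots,\partial_{a_{18}}$ and $\partial_s=(2t)^{-1}\partial_t$ with $\Lambda$. On a product of two classes from Step~1, this pairing is a matrix entry of $d\bP$. It therefore extends holomorphically to $t=0$, on all of $\Lambda$. By Step~1 these entries determine $d\bP$. So $d\bP$ is injective exactly where the $19\times19$ matrix of pairings with the generators of Step~2 is invertible.
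\end{proof}

\begin{lemma}\label{lem:Prym}
If $f$ is general, $\bP$ is an immersion at the origin.
\end{lemma}

\begin{proof}
Write $f=u^TF(x)u$, with $F$ a symmetric matrix of quadrics. Over $\PP^2_x$, the threefold $X_{f,t}$ is the conic bundle defined by the form $f-w^2$ on
\[
\cG=\Ker\bigl(r-tw\colon\cO(-1)^{\oplus3}\oplus\cO\to\cO\bigr).
\]
Border the matrix of $f-w^2$ by this linear form and eliminate $w$. This shows that the cokernel $\cC$ of $\cG\to\cG^\vee$ is also the cokernel of
\[
\mathsf M=\begin{pmatrix}F&x\\x^T&s\end{pmatrix}\colon\cE^\vee\longrightarrow\cE,\qquad\cE=\cO(1)^{\oplus3}\oplus\cO,\quad s=t^2.
\]
The discriminant is the sextic $\Gamma=\{\det\mathsf M=0\}$. At $s=0$ it is the branch curve of $S\to\PP^2$. Containing a given fibre of $Y\to\PP^2$ imposes three conditions on $S$. So a general $S$ is finite over $\PP^2$, and $\Gamma$ is smooth.

Then $\cC$ is a line bundle on $\Gamma$, and the adjugate matrix gives $\cC^2\simeq\cO_\Gamma(6)$. The components of the singular conics define the \'etale double cover of $\Gamma$ given by $\eta=\det(\cG|_\Gamma/\cC^\vee)=\cC(-3)$. The intermediate Jacobian is its Prym variety \cite[Th\'eor\`eme~2.1]{Bea77}. Since $\omega_\Gamma\otimes\eta=\cC$, the codifferential of the Prym map is the multiplication $\Sym^2H^0(\cC)\to H^0(\cC^2)$ \cite[Proposition~7.5]{Bea77}.

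Because $\mathsf M$ has corank at most one, the symmetric square of the complex $\cE^\vee\to\cE$ gives an exact sequence
\[
0\longrightarrow\wedge^2\cE^\vee\longrightarrow\cE^\vee\otimes\cE\longrightarrow\Sym^2\cE\longrightarrow\cC^2\longrightarrow0.
\]
Here $H^1(\cE^\vee\otimes\cE)=H^2(\wedge^2\cE^\vee)=0$. Hence both maps in
\[
\Sym^2H^0(\cE)\longrightarrow H^0(\Sym^2\cE)\longrightarrow H^0(\Gamma,\cC^2)
\]
are surjective. It follows that the Prym map is an immersion at $(\Gamma,\eta)$.

The second map is also the derivative of $\mathsf M\mapsto\Gamma$. Variations of the column $x$ can be undone by the action of $\GL_3$ on $\cE$. So $(f,s)\mapsto\Gamma$ is a submersion to the space of sextics. The Kodaira--Spencer map of that space has kernel $H^0(T_{\PP^2}|_\Gamma)=\mathfrak{sl}_3$, and hence rank $27-8=19$. Thus $\bP(f,s)$ has rank $19$ at $s=0$. There the variations of $f$ act through \eqref{eq:18}, so the rank on our slice is $19$ as well.
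\end{proof}

\begin{theorem}\label{thm:Verra}
For every special Verra threefold, $\cP$ is the map $(x,t)\mapsto(x,t^2)$ onto a smooth germ of dimension $19$.
\end{theorem}

\begin{proof}
The map $d\cP$ is injective for ordinary Verra threefolds \cite[Proposition~5.5]{LZZ}. So the zero set in Lemma~\ref{lem:pure} lies in $\{t=0\}$. If it contained the origin, it would be all of $\{t=0\}$, contrary to Lemma~\ref{lem:Prym}. Hence $\bP$ is an immersion.
\end{proof}

\section{The remaining Fano threefolds}\label{sec:rest}

We use the descriptions of the members of each family given in \cite{MM81} and \cite[Chapter~12]{IP99}.

\subsection{Picard rank one}
The following known statement will also be needed in higher dimensions.

\begin{lemma}\label{lem:ci}
Let $n\ge3$. The map $d\cP$ is injective for smooth hypersurfaces of degrees $6$, $4$, $6$ in $\PP(1^{n+1},3)$, $\PP(1^{n+1},2)$, $\PP(1^n,2,3)$ respectively. It is also injective for smooth Fano complete intersections of dimension $n$ in projective space, except for even-dimensional intersections of two quadrics, where $\cP$ is constant.
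\end{lemma}

\begin{proof}
The second statement is \cite[Theorem~3.1]{Fle86}. For the first, let $d$ be the degree, $m$ the sum of the weights, and $R$ the Jacobian ring. It is Gorenstein with socle degree $(n+2)d-2m$. We have $H^1(T_X)=R_d$ and $H^{n-q,q}_{\rm prim}=R_{(q+1)d-m}$, and $d\cP$ is multiplication \cite{Ste77,Sai86}.

Take $q=\lfloor(n-1)/2\rfloor$, $a=(q+1)d-m\ge0$ and $b=(n-q)d-m\ge2$. The ring $R$ is generated in degree one, except in the last case. There the variable $z$ of weight two is also needed, but $z^2$ is a polynomial in the variables of weight one. In all cases $R_aR_b=R_{a+b}$. An element of $R_d$ that kills $R_a$ therefore kills $R_{a+b}=R_d^\vee$, and is zero.
\end{proof}

This covers 1-1, 1-3, 1-4, 1-11 to 1-14, and the quartics in 1-2. The rest of 1-2 and all of 1-5 were treated above. For every member of 1-6, 1-7, 1-8, 1-9 we have $h^1(T_X)=18,15,12,10$, and $\Ker(d\cP)$ has dimension $0,5,6,7$ respectively; see \cite{JLLZ23} and \cite[Theorem~1.2 and Remark~4.4]{LZZ}. So $\delta=0$ in these families.

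\subsection{Double covers}

\begin{proposition}\label{prop:covers}
The map $d\cP$ is injective for every member of \textup{2-2}, \textup{2-8} and \textup{3-1}.
\end{proposition}

\begin{proof}
In family 2-2 we have $Y=\PP^1\times\PP^2$ and $L=\cO(1,2)$, so $M=\cO(1,3)$ and $\omega_S=\cO_S(0,1)$. The multiplication hypothesis of Proposition~\ref{prop:inv} holds since $H^1(Y,\cO(0,2))=0$. The K\"unneth formula gives
\[
H^1(T_Y(-1,-2))=H^1(T_Y(-2,-4))=H^1(\Omega^1_Y(0,-1))=H^2(\Omega^1_Y(-2,-5))=0.
\]
By the first vanishing all deformations are invariant. By the second, $\tau\mapsto\tau_S$ is injective. By the last two, $H^1(S,\Omega^1_Y|_S\otimes\omega_S^{-1})=0$. Proposition~\ref{prop:inv} gives the claim.

In families 2-8 and 3-1, $Y$ is $\Bl_p\PP^3$ or $(\PP^1)^3$, the surface $S$ is anticanonical, and $M=L$. Both varieties are rigid and projectively normal under $L$, so the multiplication hypothesis holds. Also $H^1(T_Y(-S))=H^{2,1}(Y)=0$, so $\tau\mapsto\tau_S$ is injective.

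We now argue as in \cite[Lemma~3.10]{LZZ}. Let $\tau$ be an invariant class in the kernel, and identify $H^1(T_S)$ with $H^{1,1}(S)$. Since $H^2(\Omega^1_Y(-S))=H^1(T_Y)^\vee=0$, Proposition~\ref{prop:inv} places $\tau_S$ in the restriction of $H^{1,1}(Y)$. Since $H^1(T_Y)=0$, the class $\tau_S$ maps to zero in $H^1(T_Y|_S)$. By Serre duality it is then orthogonal to that restriction. The intersection form there is nondegenerate by hard Lefschetz, so $\tau=0$.

It remains to see that $H^1(T_Y\otimes L^{-1})=0$. For $(\PP^1)^3$ this is the K\"unneth formula. For the $\PP^1$-bundle $\varphi\colon\Bl_p\PP^3\to\PP^2$, the bundle $\varphi^*T_{\PP^2}\otimes L^{-1}$ has no direct images, and $R\varphi_*(T_\varphi\otimes L^{-1})=\cO(-1)\oplus\cO(-2)$ is acyclic.
\end{proof}

For categorical Torelli theorems in families 2-8 and 3-1, see \cite{JM26}.

\subsection{Blow-ups of curves of positive genus}
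Let $C\subset Y$ be a smooth curve with normal bundle $N$, and let $X=\Bl_CY$. Then $H^3(X)=H^3(Y)\oplus H^1(C)(-1)$, and there is an exact sequence
\begin{equation}\label{eq:blowup}
H^0(T_Y)\longrightarrow H^0(N)\longrightarrow H^1(T_X)\longrightarrow H^1(T_Y)\longrightarrow H^1(N).
\end{equation}

\begin{proposition}\label{prop:curves}
In family \textup{2-4}, $d\cP$ is injective. In the families
\begin{center}
\textup{2-7, 2-9, 2-12, 2-13, 2-14, 2-15, 2-17, 2-23, 2-25, 2-28, 3-3, 3-7, 3-9, 4-1, 4-2,}
\end{center}
we have $\delta(X)=0$, and $\mu(X)$ is the number of moduli of curves of genus $h^{1,2}(X)$.
\end{proposition}

\begin{proof}
In each case $X=\Bl_CY$ with $H^3(Y)=0$. In 2-4, $C\subset\PP^3$ is a complete intersection of two cubics. As $\omega_C=\cO_C(2)$, it is not hyperelliptic. By \eqref{eq:blowup}, $\Ker(d\cP)=H^0(T_{\PP^3}|_C)/H^0(T_{\PP^3})$. By the Euler sequence this is dual to the cokernel of $H^0(\cO_C(1))^{\otimes2}\to H^0(\cO_C(2))$, which is zero.

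For the other families it suffices to check two things: $C$ is not hyperelliptic if its genus is at least three, and some family of pairs $(Y,C)$ induces all first-order deformations of $C$. If $C$ lies in a smooth projective variety $G$ with
\begin{equation}\label{eq:free}
H^1(C,T_G|_C)=0,
\end{equation}
then the Hilbert scheme of $G$ is smooth at $C$, with surjective Kodaira--Spencer map. For $G=\PP^m$, the group \eqref{eq:free} is dual to the kernel of $H^0(\cO_{\PP^m}(1))\otimes H^0(\omega_C(-1))\to H^0(\omega_C)$. It vanishes if $h^1(\cO_C(1))=0$, or if $h^1(\cO_C(1))=1$ and $C$ is nondegenerate.

\emph{Curves in $\PP^3$.} In 2-9, 2-12, 2-15, 2-25, 2-28 the degree and genus are $(7,5)$, $(6,3)$, $(6,4)$, $(4,1)$, $(3,1)$. The first and third curves are nondegenerate with $h^1(\cO_C(1))=1$, and the others have $h^1(\cO_C(1))=0$. So \eqref{eq:free} holds. A curve with a special very ample line bundle is not hyperelliptic. In 2-12, if $C$ had a pencil $\vartheta$ of degree two, then an effective divisor in $|\cO_C(1)\otimes\vartheta^{-1}|$ would span a $4$-secant line. This is impossible because $C$ is cut out by cubics.

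\emph{Curves in a quadric.} In 2-7 and 2-23, $C\subset\PP^4$ is a complete intersection of type $(2,2,2)$ or $(1,2,2)$; the first is a canonical curve. In 2-13 and 2-17 the degree and genus are $(6,2)$ and $(5,1)$. No quadric surface contains such curves, so they are nondegenerate in $\PP^4$. They are then linearly normal of degree at least $2g+1$, hence projectively normal. In all four cases \eqref{eq:free} holds for $G=\PP^4$, and $H^1(I_C(2))=H^1(\cO_C(2))=0$. The quadric $Y$ therefore follows any deformation of $C$ in $\PP^4$.

\emph{Family 2-14.} Here $C\subset Y$ are linear sections of $G=\Gr(2,5)$ of codimensions five and three. Bott's theorem gives $H^{j+1}(G,T_G(-j))=0$ for $0\le j\le5$, and the Koszul complex gives \eqref{eq:free}. Nearby curves also span a $\PP^4$, so $Y$ follows $C$.

\emph{Families 3-3, 3-7, 4-1.} Take $G=Y$. In 3-3, $C$ is the intersection of two divisors of bidegree $(1,2)$ in $\PP^1\times\PP^2$. The projection to $\PP^2$ has linear fibres, so it embeds $C$ as a plane quartic. Then $H^1(T_{\PP^2}|_C)=0$ as above, and $T_{\PP^1}|_C$ has degree eight. In 3-7 and 4-1, $C$ is an elliptic curve cut out by two members of $|-\frac12K_Y|$, where $Y$ is the flag threefold or $(\PP^1)^3$. The bundle $T_Y|_C$ is filtered by line bundles of degrees $3,3,6$ or $4,4,4$. So \eqref{eq:free} holds in all three cases.

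\emph{Families 3-9, 4-2.} Here $Y$ is a $\PP^1$-bundle, and $C$ is a plane quartic or a curve of bidegree $(2,2)$ in a section $G\simeq\PP^2$ or $G\simeq\PP^1\times\PP^1$. Again \eqref{eq:free} holds.
\end{proof}

\subsection{Quadric fibrations and rational centres}

\begin{lemma}\label{lem:roots}
Let $\cE=\cO(1)^{\oplus a}\oplus\cO^{\oplus(4-a)}$ on $\PP^1$, and let $q\in H^0(\Sym^2\cE\otimes\cO(m))$ define a quadric surface fibration $X'$ with smooth total space. Then the roots of $\det q$ are simple, and they move independently to first order as $q$ varies.
\end{lemma}

\begin{proof}
Smoothness forces corank one and a simple zero of $\det q$ at each root $t_i$. Let $v_i$ span the kernel there. The variation of $t_i$ under $\dot q$ is a nonzero multiple of $\dot q(v_i,v_i)$. Consider the exact sequence
\[
0\longrightarrow\cE^\vee\xrightarrow{\ q\ }\cE(m)\longrightarrow\textstyle\bigoplus_i\CC_{t_i}\longrightarrow0.
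\]
Since $H^1(\cE^\vee)=0$, sections of $\cE(m)$ take arbitrary values on the $v_i$. Multiply them by one section of $\cE$ that vanishes on no $v_i$.
\end{proof}

The lines in the fibres give $H^3(X',\mathbb Q)\simeq H^1(C,\mathbb Q)(-1)$, where $C$ is the double cover of $\PP^1$ branched at the $t_i$. The period map is an immersion along the hyperelliptic locus \cite{OS80}. So if $C$ has genus $g$, the family in Lemma~\ref{lem:roots} has period rank $2g-1$ at every point.

\begin{proposition}\label{prop:fibr}
We have $\delta=0$ in families \textup{2-18} and \textup{3-2}, with $\mu=3$ and $\mu=5$.
\end{proposition}

\begin{proof}
A member of 2-18 is a double cover of $\PP^1\times\PP^2$ branched in bidegree $(2,2)$. It is a quadric fibration with $a=3$, $m=0$ and $g=2$.

A member $X$ of 3-2 lies in a $\PP^2$-bundle over $\PP^1_s\times\PP^1_t$ with fibre coordinates $x,y_0,y_1$. Its equation is
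\[
\alpha x^2+x\sum\beta_iy_i+\sum\gamma_{ij}y_iy_j=0,
\]
with coefficients of bidegrees $(2,3)$, $(1,2)$, $(0,1)$, and $X\cap\{x=0\}$ is irreducible. Put $z_i=s_ix$. The equation becomes a quadratic form in $z_0,z_1,y_0,y_1$ over $\PP^1_t$, with $a=2$, $m=1$ and $g=3$, and every such form arises. It defines a threefold $X'$, and $X$ is the blow-up of $X'$ along $\{z_0=z_1=0\}$. This centre is an irreducible curve of bidegree $(1,2)$ in $\PP^1_t\times\PP^1_y$, so it is smooth and rational. Being cut out by two equations, it lies in the smooth locus of $X'$. Hence $X'$ is smooth and $H^3(X)=H^3(X')$.
\end{proof}

\begin{proposition}\label{prop:rational}
We have $\delta=0$ in families \textup{2-11, 2-16, 2-19, 3-4, 3-6, 3-11, 3-14}.
\end{proposition}

\begin{proof}
Here $X$ is the blow-up of a member $X'$ of 1-13, 1-14, 1-14, 2-18, 2-25, 2-25, 2-28 respectively. The centre is a point in the last case and a smooth rational curve in the others. So $H^3(X)=H^3(X')$ and $\mu(X)\le\mu(X')$. If the curve has normal bundle $\cO(a)\oplus\cO(b)$, then $-K_X$ has degrees $b+2$ and $a+2$ on the two corresponding sections of the exceptional divisor. Thus $a,b\ge-1$ and $H^1(N)=0$. The centre therefore follows every deformation of $X'$, and $\delta(X')=0$ gives $\mu(X)=\mu(X')$ and $\delta(X)=0$.
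\end{proof}

\subsection{Elliptic curves on del Pezzo threefolds}
Only the families 2-1, 2-3, 2-5 and 2-10 remain. Here $X=\Bl_EY$, where $Y$ is a del Pezzo threefold of degree $d=1,2,3,4$ and $E$ is a smooth intersection of two members of $|H|$, with $H=-\frac12K_Y$.

\begin{theorem}\label{thm:split}
We have $\mu(X)=h^1(T_Y)+1$. The defect is one if the normal sequence of $E$ splits, and zero otherwise. The period map has the form $(x,y)\mapsto(x,\tau(x,y))$, with $y\in\CC^{2d}$, into a smooth germ of dimension $\mu(X)$. It fails to be flat exactly when $d=1$ and $Y\simeq\{w^2=z^3+g_6\}$, and in that case the normal sequence always splits.
\end{theorem}

\begin{proof}
We have $N=\cO_E(H)^{\oplus2}$, so $h^0(N)=2d$ and $h^1(N)=0$. Also $H^0(T_Y)=0$. By \eqref{eq:blowup}, $\Def(X)$ is smooth over $\Def(Y)$, with fibre a germ of $\Gr(2,H^0(Y,H))$. Let $x$ be coordinates on the base and $y$ coordinates along the fibres. Then $\cP=(\cP_Y(x),\tau(x,y))$, and $\cP_Y$ is an immersion by Lemma~\ref{lem:ci}. Let $\cB$ be the product of its image with the upper half-plane.

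The derivative $\partial_y\tau$ is the connecting map $H^0(N)\to H^1(T_E)\simeq\CC$. By Serre duality this is the extension class in $H^1(N^\vee\otimes T_E)\simeq H^0(N)^\vee$. So $d\cP$ has rank $h^1(T_Y)$ if the normal sequence splits, and rank $h^1(T_Y)+1$ otherwise.

The map to $\cB$ is flat exactly when $\tau(0,y)$ is nonconstant, that is, when the $j$-invariant is nonconstant on the curves $E\subset Y$. For $d\ge2$, a smooth surface in $|H|$ has a one-nodal anticanonical curve, so $j$ is unbounded.

For $d=1$, write $Y$ as $w^2=z^3+g_4z+g_6$. The curves $E$ are the fibres over points of $\PP^2$. So $j$ is constant exactly when $g_4=0$, or $g_6=0$, or $g_4$ and $g_6$ are multiples of $q^2$ and $q^3$ for a quadric $q$. In the last two cases $Y$ is singular along $w=z=g_4=0$ or $w=z=q=0$. This leaves $g_4=0$, and then $\partial_y\tau=0$ for every $E$. In particular $j$ is nonconstant for general $Y$, which gives the value of $\mu(X)$.
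\end{proof}

\begin{remark}\label{rem:noaut}
Split curves exist for each $d\le4$. Take $Y$ with diagonal equations and $E=\{x_0=x_1=0\}$; then $\partial_{x_0}$ and $\partial_{x_1}$ split the sequence. For the same reason $E=\{u=v=0\}$ is split in the cubic
\[
f(x_0,x_1,x_2)+x_0u^2+x_1uv+x_2v^2+c(u,v)=0,
\]
which is smooth for general cubics $f$ and $c$. In this example $\Aut(X)=\Aut(Y,E)$ is trivial. Indeed, an automorphism preserves the plane of $E$ and the line $x=0$, which is the intersection of the tangent hyperplanes along $E$. On the plane it preserves the general cubic $f$ and the conic $x_1^2=4x_0x_2$, so we may assume that it fixes the $x_i$. It then acts on $(u,v)$ by $\pm1$, and $c\ne0$ excludes $-1$.
\end{remark}

\subsection{End of the classification}\label{ss:end}

\begin{proof}[Proof of Theorems~\ref{thm:main1} and~\ref{thm:main2}]
Sections~\ref{sec:GM}--\ref{sec:rest} determine $\delta$ for every member of the $46$ families with $h^{1,2}>0$. If $\delta=0$, the local form is given by the constant rank theorem. Otherwise it is given by Theorems~\ref{thm:GM}, \ref{thm:quadric}, \ref{thm:Verra} and~\ref{thm:split}.

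In each family we have either computed $\mu$ or shown that $\mu=h^1(T_X)$. Riemann--Roch gives
\[
h^1(T_X)=h^0(T_X)+18+h^{1,2}(X)-b_2(X)+\tfrac12K_X^3.
\]
By \cite{CPS19}, $h^0(T_X)=0$ in these families, except that it is $4$ in 2-28 and $1$ in 3-9, 3-14 and 4-2. This gives Table~\ref{tab}.
\end{proof}

\section{Higher dimensions}\label{sec:higher}

\subsection{Fano manifolds of index at least \texorpdfstring{$n-2$}{n-2}}
We say that $X$ is \emph{of Tate type} if $h^{p,q}(X)=0$ for $p\ne q$. Then $\cP$ is constant and $\delta(X)=0$. This condition can be checked on a general member of a family. Two families need a separate argument.

\begin{lemma}\label{lem:Verra4}
If $X$ is a double cover of $Z=\PP^2\times\PP^2$ branched in bidegree $(2,2)$, then $d\cP$ is injective.
\end{lemma}

\begin{proof}
The fourfold $X$ is a divisor in the total space $\LL$ of $L=\cO(1,1)$, with normal bundle $L^2=\omega_X^{-1}$. Its extension class lies in $H^{3,1}(X)$. Multiplication by it is, up to sign, the connecting map of
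\[
0\longrightarrow\wedge^2T_X\otimes L^{-2}\longrightarrow\wedge^2T_\LL|_X\otimes L^{-2}\longrightarrow T_X\longrightarrow0.
\]
The direct image on $Z$ of the middle term is filtered by $\Omega^3_Z\otimes L^2$, $\Omega^3_Z\otimes L$, $\Omega^2_Z\otimes L$ and $\Omega^2_Z$. Each has $H^1=0$, so the connecting map is injective on $H^1(T_X)$.
\end{proof}

\begin{lemma}\label{lem:five}
A smooth fivefold $X=\Gr(2,6)\cap\PP(\Lambda^\perp)$, where $\Lambda$ is a net of skew forms, has $\mu(X)=1$ and $\delta(X)=0$.
\end{lemma}

\begin{proof}
A point of $X$ is singular exactly when the corresponding two-dimensional subspace lies in the kernel of a nonzero form in $\Lambda$. So $\Lambda$ contains no form of rank two, and the Pfaffian cubic $E\subset\PP(\Lambda)$ is smooth.

We have $H^5(X,\mathbb Q)\simeq H^1(E,\mathbb Q)(-2)$; compare \cite{Don77}. To see this, count in two ways the triples $([\omega],U_1\subset U_2)$ with $\omega\in\Lambda$ and $\omega|_{U_2}=0$. In the Grothendieck ring this gives
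\[
[\PP^1]\bigl([\PP^1][\Gr(2,6)]+[\mathbb A^2][X]\bigr)=[\PP^2][\PP^5][\PP^3]+[\mathbb A^4][\PP^1][E],
\]
and we compare the Hodge structures of weight nine.

It now suffices to show that deforming $\Lambda$ gives all first-order deformations of $E$. This means that the partial derivatives of the Pfaffian generate all cubic forms on $\Lambda$. These derivatives are the Pl\"ucker quadrics of the dual Grassmannian. The plane $\PP(\Lambda)$ lies in a $\PP^5$ that misses this Grassmannian, and on that $\PP^5$ the quadrics define a Gorenstein algebra with Hilbert function $(1,6,6,1)$. The algebra they define on $\PP(\Lambda)$ is a proper quotient of it. So it vanishes in the socle degree, which is three.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main3} for index at least $n-2$]
We go through the classification of Kobayashi--Ochiai, Fujita, Mukai and Wi\'sniewski; see \cite{Muk89,Wis90,IP99,BKM25}.

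Suppose the Picard rank is one. Projective spaces, quadrics and linear sections of $\Gr(2,5)$ are of Tate type. Del Pezzo manifolds of degree at most four and Mukai manifolds of genus at most five are covered by Lemma~\ref{lem:ci} and Theorem~\ref{thm:quadric}. Genus six is Theorem~\ref{thm:GM}. In genera seven to ten and dimension at least four, a general member has a full exceptional collection \cite{Kuz06a,Kuz06b}, and so is of Tate type. The one exception is the fivefold of Lemma~\ref{lem:five}.

Suppose the Picard rank is larger. If $X=\PP^1\times Y$ with $Y$ a threefold of even index, then $\Def(X)=\Def(Y)$ and $\delta(X)=\delta(Y)=0$. The double cover of $\PP^2\times\PP^2$ is Lemma~\ref{lem:Verra4}. All remaining cases are of Tate type. They are projective bundles over projective spaces or quadrics, blow-ups of a four-dimensional quadric along a line or a conic, and three families of complete intersections, in $\PP^2\times\PP^3$, $\PP^3\times\PP^3$ and $\PP^2\times Q^3$. For a general member of the last three, the second projection is a $\PP^1$-bundle away from finitely many points, over which the fibres are planes.
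\end{proof}

\subsection{A fourfold of index one}
It remains to prove the last assertion of Theorem~\ref{thm:main3}. For small $c$, consider the smooth quartic fourfold
\[
Y_c=\{x_0^4+x_1^4+x_2^4+x_3^4+u^4+v^4+c\,ux_0x_1x_2=0\}\subset\PP^5
\]
and the K3 surface $S=Y_c\cap\{u=v=0\}$. The blow-up $X_c=\Bl_SY_c\subset\PP^5\times\PP^1$ has anticanonical bundle $\cO(1,1)$, so it is a Fano fourfold of index one. We have $H^4(X_c)=H^4(Y_c)\oplus H^2(S)(-1)$. The analogue of \eqref{eq:blowup} is
\[
0\longrightarrow H^0(\cO_S(1))^{\oplus2}\longrightarrow H^1(T_{X_c})\longrightarrow H^1(T_{Y_c})\longrightarrow0,
\]
so $h^1(T_{X_c})$ does not depend on $c$.

The period maps of $Y_c$ and of $S$ are immersions. Hence $\Ker(d\cP)$ is the kernel of the Kodaira--Spencer map $H^0(\cO_S(1))^{\oplus2}\to H^1(T_S)$. This map sends $(l_1,l_2)$ to the class of $c\,l_1x_0x_1x_2$ in the Jacobian ring $\CC[x_0,\dots,x_3]/(x_0^3,\dots,x_3^3)$. It has rank four for $c\ne0$ and is zero for $c=0$. Therefore $\delta(X_0)\ge4$.\qed

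\end{document}
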